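\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\res}{\restriction}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Forking and dividing for simple and generically stable types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adler, Casanovas and Pillay compared forking and dividing over a set $A$ for types that are generically stable over $A$. We obtain two such comparisons, in any theory, for types that are tame only over a larger set $B$. A simple partial type forks over an arbitrary set if and only if it divides over it. The same holds for the extensions of a generically stable type $p\in S(B)$ when $A\subseteq B$ is an extension base, and it can fail over other sets. Consequently, if $p\in S(B)$ is stable and does not \emph{divide} over $A$, then $p\res A$ is stable. For simplicity in place of stability this is false, even for a coheir, which answers a question of Chernikov.
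\end{abstract}

\section{Simple and generically stable types}

Throughout, $T$ is any complete $L$-theory and $\C=\C^{\rm eq}$ is its monster model, so $\acl$ means $\acl^{\rm eq}$. Sets, tuples and partial types are small unless they are called global. Tuples, including tuples of variables, may be infinite. A formula $\varphi(x,c)$ \emph{$k$-divides} over $A$ if $\{\varphi(x,c_i):i<\omega\}$ is $k$-inconsistent for some $A$-conjugates $c_i$ of $c$. A partial type $\pi(x,b)$ divides over $A$ if and only if $\bigcup_i\pi(x,b_i)$ is inconsistent for some $A$-indiscernible sequence of conjugates of $b$.

We write $a\ind_Ab$ if $\tp(a/Ab)$ does not fork over $A$. In every theory this relation has finite character, base monotonicity and extension, and it is unaffected by taking algebraic closures. It is also left transitive: $a\ind_{Ab}c$ and $b\ind_Ac$ imply $ab\ind_Ac$. To \emph{extract} an $A$-indiscernible sequence from a long sequence means to use the Erd\H{o}s--Rado theorem, so that each finite subsequence of the new sequence is $A$-conjugate to a subsequence of the old one. See~\cite{Cas} for this background.

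\begin{defi}\rm
$A$ is an \emph{extension base} if no type over $A$ forks over $A$. It is an \emph{extension base for $B$} if $\bar t\ind_AA$ for every tuple $\bar t$ of $A$-conjugates of (an enumeration of) $B$.
\end{defi}

Models are extension bases, and every set is an extension base for itself.

\subsection*{Stable and simple types}

A partial type is \emph{stable} if all its complete extensions are definable. The following theorem of Adler, Casanovas and Pillay answered a question of Hasson and Onshuus~\cite{HO}. Another proof is in~\cite{EK}.

\begin{fact}[{\cite[Corollary 2.5]{ACP}}]\label{acp}
If $p\in S(B)$ is stable and does not fork over $A\subseteq B$, then $p\res A$ is stable.
\end{fact}

\begin{defi}\rm
Let $\Delta$ be a finite set of $L$-formulas and $k<\omega$. A \emph{$(\Delta,k)$-chain over $A$} is a sequence $(\varphi_i(x,c_i):i<n)$ of instances of formulas from $\Delta$ in which each $\varphi_i(x,c_i)$ $k$-divides over $Ac_{<i}$. For a partial type $\pi(x)$ over $B$, let $D(\pi,\Delta,k)$ be the supremum of the lengths of the $(\Delta,k)$-chains over $B$ that are consistent with $\pi$. We call $\pi$ \emph{simple} if all these ranks are finite.
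\end{defi}

These are the usual local ranks, see~\cite[Chapter 3]{Cas}. They do not depend on the choice of $B$, and if $D(\pi,\Delta,k)$ is finite then it equals $D(\theta,\Delta,k)$ for some finite conjunction $\theta$ of formulas of $\pi$. Simplicity of $\pi$ means that no formula has the tree property with all branches consistent with $\pi$, so stable types are simple. Simple types go back to~\cite{HKP} and are studied in~\cite[Section 6]{Ch}. Note that a subsequence of a chain is a chain.

\begin{lemma}\label{move}
For any set $C$, every $(\Delta,k)$-chain over $A$ has an $A$-conjugate which is a $(\Delta,k)$-chain over $AC$.
\end{lemma}
\begin{proof}
We use induction on the length, for all $A$ at once. By compactness, arbitrarily long sequences witness that the first formula $\varphi_0(x,c_0)$ $k$-divides over $A$. In a long enough one, infinitely many terms have the same type over $AC$. So after applying an automorphism over $A$, the formula $\varphi_0(x,c_0)$ $k$-divides over $AC$. Now apply the induction hypothesis over $Ac_0$ to the rest of the chain.
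\end{proof}

\subsection*{Generically stable types}

Let $(\g p_\alpha)_\alpha$ be a sequence of $B$-invariant global types. Its \emph{product} is the global type whose restriction to any $C\supseteq B$ is realized by the sequences $(a_\alpha)_\alpha$ with $a_\alpha\models\g p_\alpha\res Ca_{<\alpha}$. When all the $\g p_\alpha$ equal $\g p$, these are the \emph{Morley sequences in $\g p$ over $C$}, and the product of $n$ factors is written $\g p^{(n)}$.

\begin{defi}\rm
A global type $\g p$ is \emph{generically stable over $B$} if it is $B$-invariant and, for every Morley sequence $(a_i:i<\omega)$ in $\g p$ over $B$, each formula of $\g p$ holds of all but finitely many $a_i$. A type $p\in S(B)$ is \emph{generically stable} if it has a global extension which is generically stable over $\acl(B)$.
\end{defi}

The first notion is equivalent to that of Pillay and Tanovi\'c~\cite{PT}. For the next statement see~\cite[Remark 1.8 and Fact 1.9]{ACP}.

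\begin{fact}\label{basic}
Let $\g p$ be generically stable over $B$. Then $\g p$ is definable over $B$, it is the only global nonforking extension of $\g p\res B$, and its Morley sequences are totally indiscernible. If $\g p$ does not fork over $A\subseteq B$, then it is generically stable over $\acl(A)$.
\end{fact}

For a generically stable $p\in S(B)$, let $N(p)$ be the set of its global nonforking extensions. By Fact~\ref{basic} they are generically stable over $\acl(B)$ and conjugate over $B$, and they correspond bijectively to the extensions of $p$ over $\acl(B)$. In particular $N(p)$ is small.

We record two familiar consequences of the definition. The first is half of the symmetry theorem in~\cite{GOU}.

\begin{lemma}\label{sym}
Let $\g q$ be generically stable over $B$.
\begin{enumerate}
\item If $d\models\g q\res B$ and $c\ind_Bd$, then $d\models\g q\res Bc$.
\item If $(d_i:i<\kappa)$ is a Morley sequence in $\g q$ over $B$ and $\kappa>|T|+|C|+|d_0|$, then some $d_i$ realizes $\g q\res C$.
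\end{enumerate}
\end{lemma}
\begin{proof}
1. Suppose $\models\psi(d,c)$ with $\psi\in L(B)$. Since $\tp(c/Bd)$ does not divide over $B$, there is $c'\equiv_Bc$ such that $\psi(x,c')$ holds along an infinite Morley sequence in $\g q$. So $\psi(x,c')\in\g q$, and $\psi(x,c)\in\g q$ by invariance.

2. Each formula of $\g q\res C$ fails for only finitely many $d_i$.
\end{proof}

\begin{ex}\label{tree}
There is a generically stable type $p\in S(b)$ which forks over $\emptyset$ but does not divide over $\emptyset$. Moreover $p\res\emptyset$ is not generically stable.
\end{ex}
\begin{proof}
On the set of leaves of a finite unrooted tree, write $uv|st$ if the path from $u$ to $v$ misses the path from $s$ to $t$. These structures form a Fra\"\i ss\'e class~\cite{Cam}. Let $T$ be the theory of the limit. It eliminates quantifiers, and all triples of distinct points have the same type. Such a triple determines an imaginary, the \emph{node} at which its three paths meet. A node $b$ partitions the points into infinitely many \emph{branches}, and any three points in distinct branches determine $b$. Hence all points have the same type $p$ over $b$. Being equivalent to $x=x$, it does not divide over $\emptyset$.

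Let $\g p$ say that $x$ lies in a branch at $b$ containing no point of $\C$. By quantifier elimination this is a complete $b$-invariant type. The terms of a Morley sequence lie in distinct branches at $b$, so all but finitely many of them avoid the branches that meet a given finite set. Thus $\g p$ is generically stable over $b$.

The branches at a node are conjugate and pairwise disjoint, so each of them divides over $\emptyset$. If $b\ne b'$ are nodes, every point lies in the branch at $b$ towards $b'$ or in the branch at $b'$ towards $b$. So $x=x$ forks over $\emptyset$, which gives both remaining assertions.
\end{proof}

The next theorem is due to Conant, Gannon and Hanson~\cite[Theorem 1.3]{CGH}, who prove it also for Keisler measures. It contradicts~\cite[Example 1.7]{ACP}, which was already known to be incorrect (see the history given in~\cite{CGH}). Since the theorem is recent and we depend on it, we include a proof for types.

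\begin{theorem}\label{product}
A product of types that are generically stable over $B$ is generically stable over $B$.
\end{theorem}
\begin{proof}
It suffices to treat the product $\g r$ of two types $\g p(x)$ and $\g q(y)$. Suppose that a formula $\theta(x,y,c)\notin\g r$ holds along a Morley sequence $(a_ib_i:i<\omega)$ in $\g r$ over $B$. All such sequences are $B$-conjugate. So we may assume that there is an increasing chain of models $M_i\supseteq B$ with $a_ib_i\models\g r\res M_i$ and $a_ib_i\in M_{i+1}$. Put $M=\bigcup_iM_i$.

\smallskip\noindent
{\em Claim.} Let $n\geq1$, let $S$ be a set of $M$-conjugates of $c$, and let $a\models\g p\res MS$. Then some $\bar b\models\g q^{(n)}\res Ma$ has all its entries satisfying $\theta(a,y,s)$ for all $s\in S$.

\smallskip\noindent
For $S=\{c\}$, the claim and compactness give $\theta(a,y,c)\in\g q$. Hence $\theta(x,y,c)\in\g r$, a contradiction.

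\smallskip\noindent
{\em Proof of claim.} Let $\chi(x,y)\in\g r\res M$ and let $S_0\subseteq S$ be finite. The formula $\exists y\,(\chi(x,y)\wedge\bigwedge_{s\in S_0}\theta(x,y,s))$ holds of almost all $a_i$, with witness $b_i$. So it belongs to $\g p$ and holds of $a$. By compactness this proves the case $n=1$. Let $b'$ be the resulting witness for $a$ and $S$.

Assume the claim for $n$. For large $\kappa$ we construct $S_jb'_j\equiv_{Ma}Sb'$ $(j<\kappa)$ such that $a\models\g p\res MS_{<\kappa}$ and $(b'_j:j<\kappa)$ is a Morley sequence in $\g q$ over $Ma$. As $\g p$ is definable over $M$, the type $\tp(S/Ma)$ is finitely satisfiable in $M$. At stage $j$ choose $S_j\equiv_{Ma}S$ whose type over $MaS_{<j}b'_{<j}$ is finitely satisfiable in $M$. Definability of $\g p$ and $\g q^{(j)}$ over $M$ gives $a\models\g p\res MS_{\leq j}$ and $b'_{<j}\models\g q^{(j)}\res MaS_j$. So we can choose $b'_j$ with $S_jb'_j\equiv_{Ma}Sb'$ and $b'_{<j}\models\g q^{(j)}\res MaS_jb'_j$. By total indiscernibility $b'_{\leq j}$ is a Morley sequence.

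Apply the claim for $n$ to $\bigcup_jS_j$, obtaining $\bar b$. By Lemma~\ref{sym}.2, some $b'_j$ realizes $\g q\res Ma\bar b$. Then $\bar bb'_j$ witnesses the case $n+1$ for $S_j$, which is conjugate to $S$ over $Ma$.
\end{proof}

\section{Main results}

Forking and dividing coincide in simple theories~\cite{Kim}, and over extension bases in NTP$_2$ theories~\cite{CK}. In general they differ, even for complete types over models~\cite{CoKr}. The two theorems below make no assumption on $T$, and no tameness assumption on the restriction of the type to the base $A$.

\subsection*{Forking and dividing for generically stable types}

Lemma 2.3 of~\cite{ACP} says that if all powers of $\g p$ are generically stable over $A$, then an extension of $\g p\res A$ that does not divide over $A$ is contained in $\g p$. By Theorem~\ref{product} the hypothesis on powers is redundant. What remains is the assumption that $\g p$ is based on $A$ to begin with. In Theorem~\ref{gs} this becomes a conclusion.

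We first adapt the counting argument of~\cite{ACP} to types that need not be stationary, and show that it also yields a form of Kim's lemma.

\begin{prop}\label{kim}
Let $p\in S(B)$ be generically stable, and suppose that $p\cup\{\varphi(x,c)\}$ forks over $B$.
\begin{enumerate}
\item $p\cup\{\varphi(x,c)\}$ divides over $B$.
\item If $(c_i:i<\omega)$ is $B$-indiscernible, $c_0=c$ and $c_i\ind_Bc_{<i}$ for all $i$, then $p\cup\{\varphi(x,c_i):i<\omega\}$ is inconsistent.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\bar B=\acl(B)$. For as long as possible, choose $a_\alpha$ and $\g p_\alpha\in N(p)$ with $\models\varphi(a_\alpha,c)$ and $a_\alpha\models\g p_\alpha\res\bar Ba_{<\alpha}$. No member of $N(p)$ contains $\varphi(x,c)$, so each is chosen only finitely often, and the process stops. Let $e=(a_\alpha)_\alpha$ and let $\g q$ be the product of the $\g p_\alpha$. It is generically stable over $\bar B$ by Theorem~\ref{product}. No $a\models p\cup\{\varphi(x,c)\}$ satisfies $e\models\g q\res\bar Ba$, since by Lemma~\ref{sym}.1 such an $a$ would continue the process. Together with Lemma~\ref{sym}.2 this gives the following, for large $\kappa$.
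\begin{itemize}
\item[$(*)$] If $(e_i:i<\kappa)$ is a Morley sequence in $\g q$ over $\bar B$ and $e_ic_i\equiv_{\bar B}ec$ for all $i$, then $p\cup\{\varphi(x,c_i):i<\kappa\}$ is inconsistent.
\end{itemize}

1. By extraction and compactness there is a $\bar B$-indiscernible sequence $(e_ic_i:i<\kappa)$ as in $(*)$.

2. The given sequence is also indiscernible and independent over $\bar B$. Extend it to length $\kappa$. By $(*)$, compactness and indiscernibility, it suffices to find suitable $e_0,\dots,e_{n-1}$ for each finite $n$. Suppose $e_{<n}$ has been found. By extension, after moving $e_{<n}$ over $\bar Bc_{<n}$ we have $c_n\ind_{\bar B}e_{<n}$. Lemma~\ref{sym}.1 for $\g q^{(n)}$ gives $e_{<n}\models\g q^{(n)}\res\bar Bc_n$. So we can choose $e_n$ with $e_nc_n\equiv_{\bar B}ec$ and $e_{<n}\models\g q^{(n)}\res\bar Bc_ne_n$. By total indiscernibility $e_{\leq n}$ is a Morley sequence.
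\end{proof}

The main step is to find conjugates of $p$ to which part 2 applies. The next lemma plays the role that strictly invariant types play in~\cite{CK}. Constructions in the same spirit, for invariant types in arbitrary theories, appear in~\cite{Han} and~\cite{BKR}. Let $b$ enumerate $B$, write $p=p(x,b)$, and let $Y$ be the set of $A$-conjugates of $b$.

\begin{lemma}\label{avoid}
Let $p\in S(B)$ be generically stable, let $A\subseteq B$ be an extension base for $B$, and suppose that $p$ forks over $A$. For every small $C\subseteq Y$ there is $z\in Y$ such that $z\ind_AC$ and, for every $c\in C$, the type $p(x,c)\cup p(x,z)$ forks over $c$.
\end{lemma}
\begin{proof}
Fix $\varphi(x,b)\in p$ which forks over $A$. Let $\mathcal R=\bigcup_{c\in C}N(p(x,c))$, a small set of definable global types. We need $z\ind_AC$ such that no member of $\mathcal R$ contains $p(x,z)$.

For $\mathcal D\subseteq\mathcal R$, say that a tuple $\bar t$ of elements of $Y$ \emph{avoids} $\mathcal D$ if $\bar t\ind_AC$ and $\varphi(x,t)\notin\g r$ for every entry $t$ of $\bar t$ and every $\g r\in\mathcal D$. This condition on $\bar t$ is type-definable over $\acl(AC)$. Call $\mathcal D$ \emph{avoidable} if every finite tuple from $Y$ has an $A$-conjugate that avoids $\mathcal D$. By compactness the same then holds for every small tuple, and the union of a chain of avoidable sets is avoidable. The empty set is avoidable by the hypothesis on $A$. So there is a maximal avoidable set $\mathcal D$.

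For each $\g r\in\mathcal R\setminus\mathcal D$, choose a finite tuple $\bar t_{\g r}$ from $Y$ no $A$-conjugate of which avoids $\mathcal D\cup\{\g r\}$. Choose $z\in Y$ with $z\ind_A(\bar t_{\g r})_{\g r}$. For a finite tuple $\bar t$ from $Y$, let $\Phi(x,\bar t)$ be the disjunction of the $\varphi(x,t)$ over the entries $t$ of $\bar t$. This formula forks over $A$.

The type $p(x,z)\cup\{\Phi(x,\bar t_{\g r})\}$ forks over $z$. Otherwise it has a realization $a$ with $a\ind_z\bar t_{\g r}$. Then $a\ind_A\bar t_{\g r}$ by left transitivity, although $\models\Phi(a,\bar t_{\g r})$. So by Proposition~\ref{kim}.1 there are $A$-conjugates $\bar t^{\,i}_{\g r}$ of $\bar t_{\g r}$ such that
\[
p(x,z)\cup\{\Phi(x,\bar t^{\,i}_{\g r}):i<\omega\}\quad\text{is inconsistent.}\tag{$\dagger$}
\]

Since $\mathcal D$ is avoidable, we may replace the tuple formed by $z$ and all the $\bar t^{\,i}_{\g r}$ with an $A$-conjugate that avoids $\mathcal D$. This preserves $(\dagger)$, and now $z\ind_AC$. If $\g r\in\mathcal D$, then $\varphi(x,z)\notin\g r$, so $\g r$ does not contain $p(x,z)$. If $\g r\notin\mathcal D$, then each $\bar t^{\,i}_{\g r}$ avoids $\mathcal D$ but not $\mathcal D\cup\{\g r\}$. Hence $\Phi(x,\bar t^{\,i}_{\g r})\in\g r$ for all $i$, and by $(\dagger)$ again $\g r$ does not contain $p(x,z)$.
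\end{proof}

\begin{theorem}\label{gs}
Let $p\in S(B)$ be generically stable and let $A\subseteq B$ be an extension base for $B$, for instance a model. The following are equivalent for any partial type $\pi(x)\supseteq p$:
\begin{enumerate}
\item $\pi$ has a global extension which is generically stable over $\acl(A)$.
\item $\pi$ does not fork over $A$.
\item $\pi$ does not divide over $A$.
\end{enumerate}
In particular, if $p$ does not divide over $A$, then $p\res A$ is generically stable.
\end{theorem}
\begin{proof}
Only \emph{3} $\Rightarrow$ \emph{1} needs an argument. Assume \emph{3}, and suppose first that $p$ forks over $A$. Use Lemma~\ref{avoid} repeatedly to build a long sequence in $Y$, and extract from it an $A$-indiscernible sequence $(b_i:i<\omega)$. Then $b_i\ind_Ab_{<i}$ for all $i$, and $p(x,b_0)\cup p(x,b_1)$ forks over $b_0$. Choose $\psi(x,b_1)\in p(x,b_1)$ such that $p(x,b_0)\cup\{\psi(x,b_1)\}$ forks over $b_0$. The sequence $(b_i:i\geq1)$ is indiscernible and independent over $b_0$. By Proposition~\ref{kim}.2, the set $p(x,b_0)\cup\{\psi(x,b_i):i\geq1\}$ is inconsistent. Thus $p$ divides over $A$, contrary to \emph{3}.

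So $p$ has a global extension that does not fork over $A$. This extension lies in $N(p)$, whose members are $B$-conjugate, so no member of $N(p)$ forks over $A$. By Fact~\ref{basic} they are all generically stable over $\acl(A)$. Finally, $\pi$ does not divide over $B$, so by Proposition~\ref{kim}.1 it does not fork over $B$. Hence it is contained in a member of $N(p)$.
\end{proof}

The case $A=B$ contains~\cite[Lemma 2.3]{ACP}. Example~\ref{tree} shows that the hypothesis on $A$ cannot be dropped. We do not know whether it can be weakened to $B\ind_AA$.

\subsection*{Simple types and preservation of stability}

For simple types no hypothesis on $A$ is needed. Kim's proof for simple theories~\cite{Kim} uses a Morley sequence over $A$ in the type of the parameters, and here there may be none. The following lemma takes its place. It moves finitely many dividing formulas, all at once, so that they divide over a prescribed larger set.

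\begin{lemma}\label{simul}
Let $\Delta=\{\psi_l(x,y):l<m\}$. Suppose that each $\psi_l(x,d)$ $k$-divides over $A$ and that $D(\theta(x,d),\Delta,k)\leq n<\omega$. Put $\chi_l=\theta\wedge\psi_l$. Then for every set $C$ there is $d'\equiv_Ad$ such that, for every $l<m$, the formula $\chi_l(x,d')$ $(n+2)$-divides over $AC$.
\end{lemma}
\begin{proof}
Suppose not, and let $e$ enumerate $C$. For each $d'\equiv_Ad$, some $\chi_l(x,d')$ does not $(n+2)$-divide over $Ae$. By compactness this is witnessed by a formula in $\tp(d'/Ae)$ and a bound on the length of sequences. By compactness again, there are finitely many $L(A)$-formulas $\delta_t$, indices $l(t)<m$ $(t<r)$, and $N<\omega$ such that:
\begin{itemize}
\item[(a)] every $A$-conjugate of $d$ satisfies some $\delta_t(y,e)$;
\item[(b)] every sequence of $N$ realizations of $\delta_t(y,e)$ has $n+2$ terms for which the corresponding instances of $\chi_{l(t)}$ are jointly consistent.
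\end{itemize}
Both statements remain true if $e$ is replaced by an $A$-conjugate.

\smallskip\noindent
{\em Claim.} For each $h<\omega$ there are $e'\equiv_Ae$, and $d_i\equiv_Ad$ and $t_i<r$ for $i<h$, such that $\models\delta_{t_i}(d_i,e')$ for all $i$ and $(\psi_{l(t_i)}(x,d_i):i<h)$ is a $(\Delta,k)$-chain over $A$.

\smallskip\noindent
{\em Proof of claim.} The case $h=0$ is trivial. Given such data for $h$, use Lemma~\ref{move} to move all of it, including $e'$, over $A$ so that the chain is a chain over $Ad$. By (a) there is $t$ with $\models\delta_t(d,e')$. Since $\psi_{l(t)}(x,d)$ $k$-divides over $A$, we can put it at the front of the chain. This proves the claim.

\smallskip
Take $h=rN$. Some value $t$ occurs $N$ times among the $t_i$; let $l=l(t)$. By (b), among these occurrences there are $i_0<\dots<i_{n+1}$ such that $\{\chi_l(x,d_{i_j}):j\leq n+1\}$ is consistent. Then $(\psi_l(x,d_{i_j}):1\leq j\leq n+1)$ is a $(\Delta,k)$-chain over $Ad_{i_0}$ which is consistent with $\theta(x,d_{i_0})$. So $D(\theta(x,d_{i_0}),\Delta,k)\geq n+1$, which is impossible because $d_{i_0}\equiv_Ad$.
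\end{proof}

\begin{theorem}\label{simple}
Let $\pi(x)$ be a simple partial type, with arbitrary parameters, and let $A$ be any set. Then $\pi$ forks over $A$ if and only if it divides over $A$.
\end{theorem}
\begin{proof}
Suppose $\pi$ forks over $A$. Collecting all parameters in one tuple $d$, we have $\pi(x,d)\vdash\bigvee_{l<m}\psi_l(x,d)$, where each $\psi_l(x,d)$ $k$-divides over $A$ for a common $k$. Let $\Delta=\{\psi_l:l<m\}$. Choose a finite conjunction $\theta(x,d)$ of formulas of $\pi$ with $n=D(\theta(x,d),\Delta,k)<\omega$, and put $\chi_l=\theta\wedge\psi_l$. Then $\pi(x,d)\vdash\bigvee_l\chi_l(x,d)$.

Use Lemma~\ref{simul} repeatedly and extract. This gives an $A$-indiscernible sequence $(d_i:i<\omega)$ in $\tp(d/A)$ such that $\chi_l(x,d_i)$ $(n+2)$-divides over $Ad_{<i}$ for all $i$ and all $l$. Suppose that $a$ realizes $\bigcup_i\pi(x,d_i)$, and choose $l_i$ with $\models\chi_{l_i}(a,d_i)$. The formulas $\chi_{l_i}(x,d_i)$, $i\geq1$, form an infinite $(\{\chi_l:l<m\},n+2)$-chain over $Ad_0$ which is consistent with $\pi(x,d_0)$. This contradicts simplicity. So $\bigcup_i\pi(x,d_i)$ is inconsistent, and $\pi$ divides over $A$.
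\end{proof}

In particular, the foundation ranks defined from forking and from dividing agree on simple types in every theory. This was known for stable types in NTP$_2$ theories, see~\cite{CF}. We can also now replace forking by dividing in Fact~\ref{acp}.

\begin{cor}\label{stable}
Let $\pi(x)$ be a stable partial type which does not divide over a set $A$. Then $\pi$ is consistent with a stable type over $A$. In particular, if $p\in S(B)$ is stable and does not divide over $A\subseteq B$, then $p\res A$ is stable.
\end{cor}
\begin{proof}
Let $B\supseteq A$ contain the parameters of $\pi$. By Theorem~\ref{simple}, $\pi$ extends to some $p\in S(B)$ that does not fork over $A$. This type is stable, and so is $p\res A$ by Fact~\ref{acp}.
\end{proof}

In view of Theorem~\ref{simple} one may hope that the corollary holds for simple types too. For nonforking extensions this was asked by Chernikov~\cite[Problem 6.6]{Ch}. The answer is negative. The construction is a parametrized structure in the style of Shelah's $T^*_{\rm feq}$.

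\begin{ex}\label{nonsimple}
There are an $\omega$-categorical theory, a model $M$, an element $b$ and a simple type $p\in S(Mb)$ such that $p$ is finitely satisfiable in $M$ and $p\res M$ is not simple.
\end{ex}
\begin{proof}
Take three sorts $X,Y,Z$, functions $\rho\colon X\to Z$ and $f\colon Y\times Z\to X$, and a binary relation $<$ on $X$. Consider the finite structures in which $\rho(f(y,z))=z$, and $<$ linearly orders each fibre of $\rho$ and relates no points in different fibres. This class is hereditary and uniformly locally finite. To amalgamate, take the disjoint union over the common part, add a new point over $z$ for each pair $(y,z)$ on which $f$ is not yet defined, and extend the orders on each fibre to a linear order. So there is a Fra\"\i ss\'e limit $M$. Its theory is $\omega$-categorical and eliminates quantifiers, and each fibre is dense without endpoints.

We first check that the sort $Z$ is simple. Let $C$ be a substructure and $z\in Z\setminus C$. Then $\tp(z/C)$ is determined by the total preorder $f(y,z)\leq f(y',z)$ on $Y(C)$, and every total preorder occurs. In an indiscernible sequence of conjugates of $C$, any two terms meet in the constant part of the sequence, and total preorders amalgamate over a common subset. Hence $\tp(z/C)$ does not divide over $\emptyset$. It follows that every dividing formula in a variable of sort $Z$ is algebraic. So a consistent chain in this variable has length at most $1$.

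Enumerate $Y(M)$ as $\{y_i:i<\omega\}$ and choose distinct $z_n\in Z(M)$ for $n<\omega$. Choose $a_n\in M$ with $a_n>f(y_i,z_n)$ for all $i\leq n$. By compactness there is $b\in Y$ with $f(b,z_n)=a_n$ for all $n$. Let $p$ be the limit of the types $\tp(a_n/Mb)$ along a nonprincipal ultrafilter. It is finitely satisfiable in $M$. It contains the formula $x=f(b,\rho(x))$, whose solution set is in $b$-definable bijection with $Z$. So $p$ is simple.

Now let $a\models p\res M$. Then $\rho(a)\notin M$, and $a>f(y,\rho(a))$ for all $y\in Y(M)$. By quantifier elimination every $a'>a$ also realizes $p\res M$. So the realizations of $p\res M$ include an interval of a dense linear order. Nested families of disjoint subintervals witness the tree property for the formula $u<x<v$, and $p\res M$ is not simple.
\end{proof}

This is the counterpart for simplicity of the example of Estevan and Kaplan~\cite{EK}, who showed that NIP is not preserved by nonforking restriction. Our theory has TP$_2$, as witnessed by the formula $f(y,z)=x$ in the variable $y$. We do not know whether there is an NTP$_2$ example; compare~\cite[Question 3.13]{Sim}.

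\end{document}
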